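\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\title{A Short Proof of the Secret-Message Capacity Theorem for Broadcast Erasure Channels with State-Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A source sends $K$ messages over a broadcast erasure channel with public acknowledgments, and each message must stay hidden from the coalition of the other receivers. Czap, Prabhakaran, Fragouli and Diggavi found the capacity region for at most three receivers, for symmetric channels, and for one-sidedly fair rates. Their achievability proof modifies the capacity-achieving codes for the non-secure problem and inherits the analysis of those codes.

We give a short proof of the whole theorem that uses no earlier coding theorem. After generating keys, the source picks a random set of receivers for each transmission and sends a random combination of the packets suitable for that set. One cut inequality gives decodability in all three cases. The secrecy is perfect, and the packet alphabet may be any finite field.
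\end{abstract}

\section{Introduction}

Suppose that Alice has a message for each of $K$ receivers, and that every packet she broadcasts reaches a random subset of them. After each packet the receivers announce whether they got it. A packet that reaches the wrong receiver is useful, because it lets a later transmission serve several receivers at once. It is also a possible leak. How fast can Alice communicate if each message must be hidden from all the other receivers together?

Czap, Prabhakaran, Fragouli and Diggavi answered this question in three cases \cite[Theorem~3]{CPFD}. The direct half of their proof rests on the non-secure codes of \cite{Wang,GGT}, and most of its difficulty lies there. Those codes track how packets move between sets of receivers, keep the coding vectors of each receiver independent, and run through an ordered list of phases. Three receivers need a refined schedule of their own. The secrecy argument of \cite{CPFD} uses the inner workings of these codes, so a complete proof has to include them.

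In this paper we replace that machinery by one rule. Every transmission has an \emph{audience}, a set of receivers drawn independently from a fixed distribution. To an audience of one, Alice sends a random combination of that receiver's message packets, padded with a key. To a larger audience, she sends a random combination of all earlier packets that each member either received or was in the audience of.

The encoder has no queues and no bases to maintain. Since the audiences are interleaved, there is no order of phases to design. Secrecy can be read off the rule, and decodability follows from a union bound. The three cases of the theorem differ only in how we number the receivers. We also include a short converse for all $K$. Beyond the basic properties of entropy, we use only Fano's inequality, Hoeffding's inequality and the law of large numbers.

\section{Related work}

The theorem, the division into key generation and encrypted broadcast, and the reuse of a key until it is exposed are due to \cite{CPFD}. Making keys out of the differences between the receivers' observations goes back to Maurer \cite{Maurer}.

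The non-secure problem was solved in the same three cases by Wang \cite{Wang} and by Gatzianas, Georgiadis and Tassiulas \cite{GGT}, over sufficiently large fields. We take from them the principle of combining packets that each member of a set either wants or knows. Identity \eqref{eq:token} below is the ``token'' property of \cite{GGT}, and our numbers $r_kv_k(A)$ correspond to the per-user phase lengths of their algorithm. Other derivations of non-secure results appear in \cite{GKY,HYP}.

Heindlmaier and Saeedi Bidokhti \cite{HS} chose coding actions at random and analyzed them by cuts, for two receivers. Bounding the error of a random code through the cut that a wrong message defines is the method of Ahlswede, Cai, Li and Yeung \cite{ACLY}. Random combinations of everything stored so far were studied for erasure networks in \cite{LMKE}. Our contribution is to bring these ideas together in a single scheme and a single analysis for the whole secure theorem.

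The converse of \cite{CPFD} has already been simplified by Yang and Kobayashi \cite{YK}. Ours is built on their entropy inequality, which we know from its restatement in \cite[Lemma~1]{GKY}. We have not compared it with the full text of \cite{YK}, and we claim no novelty for this half.

\section{Definitions and background}

\subsection{Communication model}

A packet is an element of $\F_q^L$, which we identify with the field $\F$ of size $Q=q^L$. Entropies are taken to base $Q$, and $[k]=\{1,\dots,k\}$.

In transmission $i$ Alice sends $X_i\in\F$. The state $S_i\subseteq[K]$ is the set of receivers that get it. Thus $Y_{k,i}=X_i$ for $k\in S_i$, and $Y_{k,i}$ is an erasure otherwise. Receiver $k$ suffers an erasure with probability $\delta_k$, independently of everything else. The state becomes public after the transmission. We assume $0<\delta_k<1$, as the capacity formula requires.

For $A\subseteq[K]$ put $\delta_A=\prod_{k\in A}\delta_k$. The subscript $-j$ stands for $[K]\setminus\{j\}$. The probability that $j$ alone gets a packet is
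\[
p_j=\delta_{-j}-\delta_{[K]}=(1-\delta_j)\delta_{-j}.
\]

\subsection{Reliability and security}

Receiver $k$ wants a message $W_k\in\F^{N_k}$. Alice and the receivers have private randomness $\Theta_A,\Theta_1,\dots,\Theta_K$.

\begin{definition}\label{def:scheme}
A secure $(n,\epsilon,N_1,\dots,N_K)$ scheme computes each $X_i$, $i\le n$, from the messages, $\Theta_A$ and $S^{i-1}$. For every value of the messages, each receiver $k$ recovers $W_k$ from $(Y_k^n,S^n)$ with error probability below $\epsilon$. For independent messages with any distributions, and for every $j$,
\begin{equation}\label{eq:secrecy}
I(W_j;Y_{-j}^nS^n\Theta_{-j})<\epsilon .
\end{equation}
The region $\mathcal R_H^K$ consists of the $R\in\mathbb R_+^K$ such that, for every $\epsilon>0$, some such scheme has $N_k/n>R_k-\epsilon$ for all $k$.
\end{definition}

In \cite[Definition~3]{CPFD}, condition \eqref{eq:secrecy} is written for all joint distributions of the messages. This cannot be meant literally, since a packet common to $W_1$ and $W_2$ is decoded by receiver~2. One has either to take independent messages or to condition on $W_{-j}$. Our proof covers both readings. The converse uses only independent uniform messages, and the scheme has \emph{perfect secrecy}: given $W=w$, the law of $(Y_{-j}^n,S^n,\Theta_{-j})$ does not depend on $w_j$. Hence the left side of \eqref{eq:secrecy} is zero for independent messages, and $I(W_j;Y_{-j}^nS^n\Theta_{-j}|W_{-j})=0$ for every joint distribution.

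\begin{definition}
The channel is \emph{symmetric} if all $\delta_k$ are equal. A tuple $R$ is \emph{one-sidedly fair} if $R_j\delta_j\ge R_k\delta_k$ whenever $\delta_j\ge\delta_k$.
\end{definition}

\section{Summary of results}

With $\pi$ ranging over the permutations of $[K]$, define
\[
\kappa_j(R)=\frac{R_j(1-\delta_{-j})}{p_j(1-\delta_{[K]})},\qquad
\kappa(R)=\max_j\kappa_j(R),\qquad
\tau(R)=\max_\pi\sum_{i=1}^K\frac{R_{\pi_i}}{1-\delta_{\{\pi_1,\dots,\pi_i\}}}.
\]
We prove the following form of \cite[Theorem~3]{CPFD}.

\begin{theorem}\label{thm:main}
Every $R\in\mathcal R_H^K$ satisfies
\begin{equation}\label{eq:region}
\kappa(R)+\tau(R)\le1 .
\end{equation}
Suppose that $K\le3$, or the channel is symmetric, or $R$ is one-sidedly fair. Then \eqref{eq:region} implies $R\in\mathcal R_H^K$, with perfect secrecy and for every $q$ and $L$.
\end{theorem}

Section~\ref{sec:scheme} proves the direct part and Section~\ref{sec:converse} the converse. Two short calculations are placed in the appendices.

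\section{Honest-but-curious users}\label{sec:scheme}

The scheme has two phases. Key generation takes a time proportional to $\kappa(R)$, and the encrypted broadcast takes a time proportional to $\tau(R)$.

\subsection{Example}

The following run of the second phase, with $K=3$, is adapted from an example in \cite{Wang}.
\begin{center}
\begin{tabular}{cclc}
\hline
$i$ & Audience $A_i$ & Packet $X_i$ & State $S_i$\\
\hline
1 & $\{1\}$ & padded combination of $W_1$ & $\{2\}$\\
2 & $\{2\}$ & padded combination of $W_2$ & $\{1\}$\\
3 & $\{1,2\}$ & combination of $X_1,X_2$ & $\{3\}$\\
4 & $\{3\}$ & padded combination of $W_3$ & $\{1,2\}$\\
5 & $\{1,2,3\}$ & combination of $X_3,X_4$ & $\{1,2,3\}$\\
\hline
\end{tabular}
\end{center}
Receiver~1 removes $X_4$, $X_2$ and his pad from $X_5$, and is left with a linear equation in $W_1$. Receiver~2 proceeds likewise. Receiver~3 removes $X_3$ and his pad. Transmissions 3 and 5 need no key, as they mix only packets that have already been overheard.

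\subsection{Detailed description}

Let $R\ne0$ satisfy \eqref{eq:region} and fall under one of the three cases. Put $r=R/\tau(R)$, so that $\tau(r)=1$ and each $r_k<1$.

The distribution of the audiences comes from a thought experiment. Repeat one packet until receiver $k$ gets it. Label each repetition with the set formed by $k$ and the receivers that got an earlier repetition. For $A\ni k$, let $v_k(A)$ be the expected number of repetitions labeled $A$.

\begin{lemma}\label{lem:schedule}
There is a probability distribution $(t_A)$ on the nonempty subsets of $[K]$ such that, for every $k$,
\begin{align}
t_A&\ge r_kv_k(A)\quad\text{whenever }k\in A\ne[K],\label{eq:t1}\\
\textstyle\sum_{A\ni k}t_A&\ge r_k/(1-\delta_k),\label{eq:t2}\\
t_{\{k\}}&=r_k/(1-\delta_{[K]}).\label{eq:t3}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:rate}. Fix $0<\eta<1$ and a large integer $m$, and set
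\[
n_1=\lceil(\kappa(r)+\eta)m\rceil,\qquad n=n_1+m,\qquad N_k=\lfloor(1-\eta)r_km\rfloor .
\]
Draw audiences $A_1,\dots,A_m$ from $(t_A)$ and uniform vectors $g_1,\dots,g_m\in\F^m$, all independently. They are public, and we will fix them at the end.

\emph{1) Key generation.} Alice sends $n_1$ independent uniform packets. Those received by $k$ alone are the \emph{keys} of $k$, and the first of them is his \emph{current key}.

\emph{2) Encrypted broadcast.} We number the transmissions of this phase $1,\dots,m$. Alice sends
\begin{equation}\label{eq:rule}
X_i=\begin{cases}
\displaystyle\sum_{l=1}^{N_k}g_{i,l}W_{k,l}+(\text{current key of }k),&\text{if }A_i=\{k\},\\[3mm]
\displaystyle\sum_{l<i:\ A_i\subseteq A_l\cup S_l}g_{i,l}X_l,&\text{if }|A_i|\ge2 .
\end{cases}
\end{equation}
Transmission $i$ is \emph{exposed for $k$} if $A_i=\{k\}$ and $S_i\not\subseteq\{k\}$. After each such transmission, the next key of $k$ becomes current. If $k$ has no key left, Alice sends $0$ whenever $A_i=\{k\}$.

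\subsection{Analysis of the secure protocol}

\subsubsection*{Security}
Fix the audiences, the vectors $g_i$, all states, and a receiver $j$. Let $V$ list the first-phase packets that are not keys of $j$, together with the packets exposed for $j$. Each exposed packet is either $0$, in positions already fixed, or is padded with a key of $j$ that appears nowhere else in $V$. So the law of $V$ does not depend on the messages.

Call transmission $i$ \emph{hidden} if $A_i=\{j\}$ and $S_i\subseteq\{j\}$. By induction, every packet that is not hidden is a function of $(V,W_{-j})$:
\begin{itemize}
\item If $A_i=\{j\}$, the packet is exposed and belongs to $V$.
\item If $A_i=\{k\}$ with $k\ne j$, it depends only on $W_k$ and the keys of $k$.
\item If $|A_i|\ge2$, the sum in \eqref{eq:rule} omits every hidden $X_l$, because such a packet has $A_l\cup S_l=\{j\}$.
\end{itemize}
The other receivers get no hidden packet and no key of $j$. Therefore $Y_{-j}^n$ is a function of $(V,W_{-j})$. The states and $\Theta_{-j}$ are independent of the messages and of Alice's randomness, so the secrecy is perfect.

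\subsubsection*{Decodability}
Fix a receiver $k$ with $r_k>0$; the others have nothing to decode. The number of his keys is binomial with mean $n_1p_k\ge m(\kappa(r)+\eta)p_k$. By \eqref{eq:t3}, the number of transmissions exposed for him is binomial with mean $mt_{\{k\}}(1-\delta_{-k})=m\kappa_k(r)p_k$. By the law of large numbers, the probability that he runs out of keys tends to $0$ as $m\to\infty$.

For each $i$ with $k\in A_i$, define a linear form $d_i$ on $\F^{N_k}$ by
\[
d_i(w)=\sum_{l=1}^{N_k}g_{i,l}w_l\quad\text{if }A_i=\{k\},\qquad
d_i(w)=\sum_{\substack{l<i:\ k\in A_l,\\ A_i\subseteq A_l\cup S_l}}g_{i,l}\,d_l(w)\quad\text{otherwise}.
\]
Any $X_l$ in the second sum of \eqref{eq:rule} with $k\notin A_l$ was received by $k$. So if $k$ does not run out of keys, induction gives
\begin{equation}\label{eq:token}
X_i=d_i(W_k)+(\text{a packet that $k$ can compute})\qquad\text{whenever }k\in A_i .
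\end{equation}
Say that $w\neq0$ is \emph{undetected} if $d_i(w)=0$ for all $i$ with $k\in A_i\cap S_i$. If no $w$ is undetected, the equations \eqref{eq:token} that $k$ receives determine $W_k$.

A \emph{cut} is a family $\C$ of subsets of $[K]$, all containing $k$, such that $\{k\}\in\C$ and such that $k\in A'\subseteq A\in\C$ implies $A'\in\C$. A pair $(A,S)$ \emph{crosses} $\C$ if $A\in\C$ and, in addition, $k\in S$ or $A\cup S\notin\C$.

\begin{lemma}\label{lem:cut}
For every cut $\C$, the pair $(A_i,S_i)$ crosses $\C$ with probability at least $r_k$.
\end{lemma}

\begin{proof}
If $[K]\in\C$, then $\C$ consists of all sets containing $k$. The probability is then $(1-\delta_k)\sum_{A\ni k}t_A$, and \eqref{eq:t2} applies.

Otherwise, let $c(A)$ be the probability that $(A,S)$ crosses $\C$ for a random state $S$. In the experiment defining $v_k$, the label starts in $\C$. With probability one, either it leaves $\C$ or $k$ gets the packet while it is still in $\C$. So for at least one repetition the pair (label, state) crosses $\C$. The state of a repetition is independent of the earlier ones, so taking expectations gives $\sum_{A\in\C}v_k(A)c(A)\ge1$. By \eqref{eq:t1}, $\sum_{A\in\C}t_Ac(A)\ge r_k$.
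\end{proof}

\begin{lemma}\label{lem:rank}
The probability that some $w\ne0$ is undetected tends to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Call the sequence $(A_i,S_i)_{i\le m}$ \emph{typical} if, for every cut $\C$ and every interval $I\subseteq[m]$, at least $r_k|I|-m^{2/3}$ of the pairs with $i\in I$ cross $\C$. Hoeffding's inequality \cite{Hoeffding} says that a sum of $\ell$ independent indicators falls $s$ below its mean with probability at most $e^{-2s^2/\ell}$. By Lemma~\ref{lem:cut}, each pair $(\C,I)$ therefore fails with probability at most $e^{-2m^{1/3}}$. There are $O(m^2)$ such pairs, so the sequence is typical with probability tending to $1$.

Fix a typical sequence and a vector $w\ne0$. Only the $g_i$ remain random. Let $\C_i$ consist of $\{k\}$ and of all $A\ni k$ such that
\[
A\subseteq A_l\cup S_l\quad\text{for some $l<i$ with $k\in A_l$ and $d_l(w)\ne0$}.
\]
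These are cuts, and $\C_1\subseteq\C_2\subseteq\cdots$. Call $i$ \emph{critical} if $(A_i,S_i)$ crosses $\C_i$. Put $D=2^K$ and $M=\lceil r_km-Dm^{2/3}\rceil$, which is positive for large $m$. We make three observations.
\begin{enumerate}
\item \emph{There are at least $M$ critical indices.} The sequence $\C_i$ takes at most $D$ values, each on an interval. Apply typicality to each of these intervals.

\item \emph{The values $d_i(w)$ at the first $M$ critical indices are independent and uniform.} Whether $i$ is critical is determined by $g_1,\dots,g_{i-1}$. If it is, then $A_i\in\C_i$. Given $g_1,\dots,g_{i-1}$, the value $d_i(w)$ is then a nonzero linear function of $g_i$, and so is uniform.

\item \emph{If $w$ is undetected, at most $D$ of these values are nonzero.} A critical $i$ with $d_i(w)\ne0$ must have $k\notin S_i$. Then $A_i\cup S_i$ lies in $\C_{i+1}$ but not in $\C_i$, and the cut can grow at most $D$ times.
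\end{enumerate}
At most $(mQ)^D$ vectors in $\F^M$ have $D$ or fewer nonzero entries. Hence $w$ is undetected with probability at most $(mQ)^DQ^{-M}$. The union bound over $w$ gives
\[
(mQ)^DQ^{N_k-M}\le(mQ)^D\,Q^{-\eta r_km+Dm^{2/3}}\longrightarrow0 .\qedhere
\]
\end{proof}

The event that some receiver with $r_k>0$ runs out of keys or has an undetected vector depends only on the audiences, the $g_i$ and the states. For large $m$ its probability is below $\epsilon$. By averaging, this remains true for some fixed choice of the audiences and the $g_i$. With that choice the error probability is below $\epsilon$ for every value of the messages. Secrecy was proved for every choice.

\subsubsection*{Rate of the scheme}
Letting $m\to\infty$ and then $\eta\to0$, we get
\[
\frac{N_k}{n}\longrightarrow\frac{r_k}{1+\kappa(r)}=\frac{R_k}{\tau(R)+\kappa(R)}\ge R_k .
\]
This proves the direct part of Theorem~\ref{thm:main}.

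\section{Converse}\label{sec:converse}

Take a secure scheme with $\epsilon\le1/2$, and let the messages be independent and uniform. Put
\[
\xi=\epsilon+\sum_kH(W_k|Y_k^nS^n),\qquad
h(A,B)=\sum_{i=1}^nH(X_i|Y_A^{i-1}S^{i-1}W_B)
\]
for $A,B\subseteq[K]$ with $A\neq\emptyset$. Here $i$ runs over all $n$ transmissions. The next lemma is proved in Appendix~\ref{app:converse}. Its part (a) contains the inequality of \cite{YK}.

\begin{lemma}\label{lem:h}
As $\epsilon\to0$, we have $\xi/n\to0$ uniformly over the schemes. Moreover:
\begin{itemize}
\item[(a)] $0\le h(A,B)\le n$, and $h(A,B)$ does not increase when $A$ grows.
\item[(b)] $(1-\delta_A)h(A,B)$ does not decrease when $A$ grows.
\item[(c)] If $k\in A\setminus B$, then $h(A,B)\ge h(A,B\cup\{k\})+(N_k-\xi)/(1-\delta_A)$.
\item[(d)] If $E=[K]\setminus\{j\}$ is nonempty, then $(1-\delta_E)\bigl(h(E,E)-h(E,[K])\bigr)\le\xi$.
\end{itemize}
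\end{lemma}

\begin{proof}[Proof of \eqref{eq:region}]
Let $h^*=h([K],[K])$. Start from $n\ge h([1],\emptyset)$. Use (c) to pass from $h([k],[k-1])$ to $h([k],[k])$, and (a) to pass from there to $h([k+1],[k])$. This gives
\begin{equation}\label{eq:chain}
n\ge\sum_{k=1}^K\frac{N_k-\xi}{1-\delta_{[k]}}+h^* ,
\end{equation}
and the same argument applies to every ordering of the receivers.

For $K=1$ we have $\kappa=0$, and \eqref{eq:chain} suffices. Otherwise fix $j$ and let $E=[K]\setminus\{j\}$. Applying (b), (d), (a) and (c) in turn,
\begin{align*}
(1-\delta_{[K]})h^*&\ge(1-\delta_E)\,h(E,[K])\\
&\ge(1-\delta_E)\,h(E,E)-\xi\\
&\ge(1-\delta_E)\,h([K],E)-\xi\\
&\ge(1-\delta_E)\Bigl(h^*+\frac{N_j-\xi}{1-\delta_{[K]}}\Bigr)-\xi .
\end{align*}
Since $\delta_E-\delta_{[K]}=p_j$, this reads
\[
p_jh^*\ge\frac{(1-\delta_{-j})(N_j-\xi)}{1-\delta_{[K]}}-\xi .
\]
Substitute into \eqref{eq:chain}, divide by $n$, and let $\epsilon\to0$. Maximizing over $j$ and over the ordering gives \eqref{eq:region}.
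\end{proof}

\section{Discussion}

\subsection{Channels with correlated erasures}

For correlated erasures, let $\delta_A$ be the probability that all of $A$ miss a packet, and assume $\delta_k<1$ and $p_k=\delta_{-k}-\delta_{[K]}>0$ for all $k$. Independence across receivers was used only for the symmetric and one-sidedly fair cases of Appendix~\ref{app:rate}. So \eqref{eq:region} remains an outer bound. It is achievable whenever the receivers can be numbered to satisfy \eqref{eq:order}, and in particular for $K\le3$.

\subsection{Scope}

The code is linear and can be decoded by Gaussian elimination. Its coefficients come from a random choice, and the analysis guarantees decoding only at the end of the block. We have not reproved the separate results of \cite{CPFD} on dishonest feedback, and we do not decide whether \eqref{eq:region} is tight for all rate tuples when $K\ge4$.

\appendices

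\section{Rate calculation: proof of Lemma~\ref{lem:schedule}}\label{app:rate}

Let $k\in B$. The labels in the experiment for $k$ stay inside $B$ until the packet reaches $k$ or a receiver outside $B$. This waiting time is geometric, so
\begin{equation}\label{eq:geo}
\sum_{A:\ k\in A\subseteq B}v_k(A)=\frac1{1-\delta_{\{k\}\cup([K]\setminus B)}} .
\end{equation}

We first show that the receivers can be numbered so that
\begin{equation}\label{eq:order}
r_jv_j(A)\ge r_kv_k(A)\qquad\text{whenever } j<k \text{ and } j,k\in A\ne[K].
\end{equation}

\emph{At most three receivers.} There is something to check only if $K=3$ and $A=\{j,k\}$. By \eqref{eq:geo},
\[
r_jv_j(\{j,k\})=\frac{r_j}{1-\delta_{-k}}-\frac{r_j}{1-\delta_{[K]}}
=\kappa_j(r)\,\frac{p_jp_k}{(1-\delta_{-j})(1-\delta_{-k})}.
\]
The last fraction is symmetric in $j$ and $k$, so we number the receivers by decreasing $\kappa_j(r)$.

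\emph{Symmetric channel or one-sidedly fair rates.} Number the receivers by decreasing $\delta_k$, breaking ties by decreasing $r_k$. Then $j<k$ implies $\delta_j\ge\delta_k$ and $r_j\delta_j\ge r_k\delta_k$. Summing over $l$ the probability that repetition $l+1$ takes place and is labeled $A$, we get
\[
v_k(A)=\sum_{l\ge0}\delta_k^l\prod_{a\in A\setminus\{k\}}(1-\delta_a^l)\prod_{a\notin A}\delta_a^l .
\]
Up to a common nonnegative factor, the $l$th terms on the two sides of \eqref{eq:order} are $r_j\delta_j^l(1-\delta_k^l)$ and $r_k\delta_k^l(1-\delta_j^l)$. Both vanish for $l=0$, and for $l\ge1$ the first is at least the second.

\emph{The distribution.} Put
\[
t_A=r_{\min A}\,v_{\min A}(A)\quad\text{for }A\ne[K],\qquad t_{[K]}=1-\sum_{A\ne[K]}t_A .
\]
Then \eqref{eq:t1} follows from \eqref{eq:order}. Equation \eqref{eq:t3} follows from \eqref{eq:geo} with $B=\{k\}$, or from $\tau(r)=1$ if $K=1$. Grouping the sets by their least element $j$ and using \eqref{eq:geo},
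\[
\sum_{A\ne[K]}t_A\le\sum_{j}\frac{r_j}{1-\delta_{[j]}}\le\tau(r)=1,
\qquad
\sum_{A\not\ni k}t_A=\sum_{j\ne k}\frac{r_j}{1-\delta_{[j]\cup\{k\}}}\le1-\frac{r_k}{1-\delta_k}.
\]
The last inequality is $\tau(r)=1$ applied to the permutation that lists $k$ first and then the others in increasing order. The first chain shows that $t_{[K]}\ge0$, and the second is \eqref{eq:t2}.\hfill$\square$

\section{Proof of Lemma~\ref{lem:h}}\label{app:converse}

Let $H_2$ be the binary entropy function. Fano's inequality gives $H(W_k|Y_k^nS^n)\le H_2(\epsilon)+\epsilon N_k$. Also $I(W_k;Y_k^nS^n)\le H(Y_k^n|S^n)\le n$. Together these give $N_k\le4n$, and hence $\xi/n\le\epsilon+K(H_2(\epsilon)+4\epsilon)\to0$.

Part (a) holds because $H(X_i)\le1$ and conditioning does not increase entropy.

The state $S_i$ is independent of $X_i$, the messages and the past. Given $S_i$, the output $Y_{A,i}$ is equivalent to $X_i$ if $S_i$ meets $A$, and is constant otherwise. The chain rule thus gives
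\[
H(Y_A^nS^n|W_B)=\sum_{i=1}^n\Bigl(H(S_i)+(1-\delta_A)H(X_i|Y_A^{i-1}S^{i-1}W_B)\Bigr).
\]
Subtracting $H(S^n|W_B)=\sum_iH(S_i)$, we obtain
\[
(1-\delta_A)\,h(A,B)=H(Y_A^n|S^nW_B).
\]
This proves (b). It also shows that, for $k\notin B$,
\[
(1-\delta_A)\bigl(h(A,B)-h(A,B\cup\{k\})\bigr)=I(W_k;Y_A^n|S^nW_B).
\]
If $k\in A$, the right side equals $N_k-H(W_k|Y_A^nS^nW_B)\ge N_k-\xi$, which is (c). If $A=B=E$ and $k=j$, it is at most
\[
I(W_j;Y_E^nS^n)+H(W_E|Y_E^nS^n)\le\xi
\]
by \eqref{eq:secrecy}, which is (d).\hfill$\square$

\end{document}
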